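# No order barrier for linear, unconditionally energy-dissipative schemes for gradient flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that linear one-step schemes of every order can dissipate the original energy of a semilinear gradient flow for every step size. With sufficient stabilization, the nonlinear question reduces to one inequality for a scalar stability function. A Bessel-function identity proves this inequality for Richardson extrapolation of the stabilized Euler scheme, which reaches order $p$ with $p(p+1)/2$ constant-coefficient solves. The inequality also holds for the Cox–Matthews ETDRK4 scheme. For the Allen–Cahn and Cahn–Hilliard equations in dimension at most three, we remove the Lipschitz assumption and prove optimal-order error estimates on arbitrary time grids. Two further constructions show that the stabilization need not grow with the order. They settle a problem of Fu, Shen and Yang and a question of Zaitzeff, Esedoğlu and Garikipati.

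## 1. Introduction

### 1.1 Previous results

A central aim in the numerical analysis of gradient flows is a time discretization that

- needs only linear constant-coefficient solves,
- has high order, and
- decreases the energy for every step size.

Huang and Shen [1] achieved this up to order five with a scalar auxiliary variable. The quantity that decreases is the auxiliary scalar, not the energy itself. Modified energies are also dissipated by the arbitrary-order schemes of [2] and by the multistep methods of [3], which reach order eight.

For the *original* energy, the best results known to me are the following.

- **Linear schemes, all step sizes.** Fu, Tang and Yang [4] reached order three with implicit-explicit Runge–Kutta (IMEX-RK) methods. Liao, Wang and Wen [5] carried this approach to numerically computed fourth-order tableaux. Fu, Shen and Yang [6] reached order three with exponential Runge–Kutta (ETDRK) methods, and state that "the existence of energy stable ETDRK4 schemes is still an open problem". It is still reported as unresolved in October 2026 [7].
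- **Arbitrary order.** Dissipation is known under a step-size restriction [7, 8, 9], and for fully implicit nonlinear schemes such as those of [10].
- **Variational schemes.** Convex splitting Runge–Kutta methods [11] and multistage minimizing movements [12] reach order three. Whether the latter can reach higher order is left open in [12].
- **No Lipschitz assumption.** For Cahn–Hilliard there are results for particular low-order schemes [13, 14]. IMEX-RK methods are treated in [15] for the phase-field crystal equation, whose energy controls the maximum norm.

### 1.2 Setting

Let $X$ be a real Hilbert space with inner product $(\cdot,\cdot)$ and norm $\|\cdot\|$. Let $\mathcal L$ and $M$ be nonnegative self-adjoint operators, diagonal in a common orthonormal basis. We call the basis vectors *modes* and write $\mu$ and $m$ for the eigenvalues of $\mathcal L$ and $M$ in a mode. Let $F:X\to\mathbb R$ have an $\ell$-Lipschitz gradient $f$. We consider

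$$u'=-M(\mathcal Lu+f(u)),\qquad E(u)=\tfrac12\|\mathcal L^{1/2}u\|^2+F(u).\tag{1}$$

Fix a stabilization constant $\kappa>0$ and put

$$L=\mathcal L+\kappa,\qquad A=ML,\qquad g(u)=\kappa u-f(u),\qquad N(u)=L^{-1}g(u).$$

Then (1) reads $u'=-A(u-N(u))$. On $V=D(\mathcal L^{1/2})$ we use $\langle u,v\rangle=(L^{1/2}u,L^{1/2}v)$, with norm $\|\cdot\|_V$. For a step size $\tau>0$ put

$$z=\tau A,\qquad \omega=\frac z{1+z},\qquad \sigma=\mathcal LL^{-1}.$$

We use the same letters for these operators and for their eigenvalues.

A **linear scheme** is a map $u\mapsto u^+$ of the form

$$U_0=u,\qquad U_i=u+\sum_{j<i}a_{ij}(z)\big(N(U_j)-u\big)\quad(1\le i\le s),\qquad u^+=U_s,\tag{2}$$

where the $a_{ij}$ are fixed real functions with $|a_{ij}(z)|\le C\omega$ for $z\ge0$. This class contains the equilibrium-preserving ETDRK methods. It also contains the stiffly accurate IMEX-RK methods of the type used in [4], with positive implicit diagonal.

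A scheme has *classical order* $p$ if its local error is $O(\tau^{p+1})$ on smooth finite-dimensional problems.

The **stability function** $R(z,\sigma)$ is the value of $U_s$ in the scalar case $u=1$, $N(v)=(1-\sigma)v$. This is the case $f=0$. Our criterion is that, for some $c>0$,

$$1-R(z,\sigma)^2\ge 2c\,\sigma\omega\qquad\text{for all } z>0,\ 0\le\sigma\le1.\tag{$\star$}$$

Define recursively

$$\chi_{ij}=a_{ij}+(1-\sigma)\sum_{j<k<i}a_{ik}\chi_{kj},\qquad K=\max_i\sum_{j<i}\ \sup_{z,\sigma}\frac{|\chi_{ij}|}{\omega}<\infty .$$

The constants $c$ and $K$ depend only on the scheme. Finally put

$$G=u-N(u),\qquad \Gamma=\|\omega^{1/2}G\|_V.$$

Thus $\Gamma^2=\tau\|M^{1/2}(1+\tau A)^{-1/2}(\mathcal Lu+f(u))\|^2$, a discrete form of the exact dissipation over one step.

### 1.3 New results

**Theorem A (scalar criterion).** *If a linear scheme satisfies $(\star)$ and $\kappa\ge5K^2\ell/c$, then for all $u\in V$ and all $\tau>0$,*

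$$E(u^+)\le E(u)-\tfrac c2\,\Gamma^2.\tag{3}$$

*Conversely, if $E(u^+)\le E(u)-c\Gamma^2$ for all scalar problems with $f=0$ and all $\tau>0$, then $(\star)$ holds.*

Let $S_k:u\mapsto v$ be the stabilized Euler step [16],

$$(v-u)/k=-M\big(\mathcal Lv+\kappa(v-u)+f(u)\big).$$

For integers $1\le n_1<\dots<n_p$, its Richardson extrapolation is

$$u^+=\sum_{j=1}^p\gamma_j\,(S_{\tau/n_j})^{n_j}(u),\qquad \gamma_j=\prod_{i\ne j}\frac{n_j}{n_j-n_i}.\tag{4}$$

This is a standard method of classical order $p$; see [17, §II.9] and [18]. With $n_j=j$ it uses $p(p+1)/2$ linear solves, in $p$ independent chains.

**Theorem B (every order).**

1. *For every $p$ and every choice of the $n_j$, scheme (4) satisfies $(\star)$ with $c=1/8$. It satisfies (3) for all $\tau>0$ whenever $\kappa\ge40\big(\sum_j|\gamma_j|n_j\big)^2\ell$.*
2. *The four-stage ETDRK4 scheme of Cox and Matthews [19] satisfies $(\star)$ with $c=1/4$.*

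The next theorem concerns the untruncated double-well potential. Let $\Omega$ be the torus $\mathbb T^d$, or a smooth bounded domain with Neumann conditions, with $d\le3$. Take

$$X=L^2(\Omega),\qquad \mathcal L=-\nu\Delta\ \ (\nu>0),\qquad F(u)=\tfrac14\int_\Omega(u^2-1)^2,$$

with $M=I$ (Allen–Cahn) or $M=-\Delta$ (Cahn–Hilliard). Write $u^n$ for the numerical solution at time $t_n$, and $\tau_n=t_{n+1}-t_n$.

**Theorem C (no Lipschitz assumption).** *Let a linear scheme satisfy $(\star)$, and let $u^0\in D(\mathcal L)$. There are constants $B$ and $\kappa_0$, depending only on the scheme, $\nu$, $\Omega$ and $\|u^0\|_{H^2}$, such that the following holds for every $\kappa\ge\kappa_0$ and every sequence of step sizes.*

1. *Inequality (3) holds at every step, and every stage satisfies $\|U_i\|_{L^\infty}\le B$.*
2. *Suppose also that $\Omega=\mathbb T^d$, $u^0\in C^\infty$, the scheme has classical order $p$, and the $a_{ij}$ are smooth with each derivative bounded on $[0,\infty)$. Then for all $r$ and $T$,*
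$$\max_{t_n\le T}\|u^n-u(t_n)\|_{H^r}\le C\,(\max_n\tau_n)^p,$$
*with $C$ independent of the time grid.*

Both parts apply to the schemes of Theorem B.

The first-order scheme $S_\tau$ needs only $\kappa\ge\ell/2$. The last two theorems show that, with more stages, essentially the same stabilization suffices at every order.

**Theorem D (exponential schemes of every stiff order).** *For every $p\ge1$ and $0<\varepsilon<1/2$ there is an explicit ETDRK scheme of the form (2) with these properties.*

1. *It satisfies $(\star)$. Moreover $E(u^+)\le E(u)$ for all $\tau>0$ whenever $\kappa\ge\ell/(2-2\varepsilon)$, in particular whenever $\kappa\ge\ell$.*
2. *Suppose $M\le C_ML$, and let $u$ be a mild solution with $g(u(\cdot))\in C^{p+1}([0,T];X)$. Then on every time grid in $[0,T]$,*
$$\max_n\|u^n-u(t_n)\|\le C(\max_n\tau_n)^p.$$
*The constant depends only on the scheme, $T,\kappa,\ell,C_M$ and that $C^{p+1}$ norm.*

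Thus there is no order reduction in the sense of [20]. These schemes also satisfy the matrix criterion of [6], so they solve the problem posed there in its original form.

**Theorem E (constant coefficients).** *For every $p$ there are weights $h_1,\dots,h_s>0$ with sum $1$, and real numbers $b_{ij}$ $(j<i)$, with the following properties. Put $\delta_i=U_i-U_{i-1}$ and $\rho_i=\sum_{j<i}b_{ij}\delta_j$. For every smooth $\Phi$, the diagonally implicit method*

$$\delta_i=\tau h_i\,\Phi(U_i,U_{i-1})+\rho_i\qquad(1\le i\le s)\tag{5}$$

*has classical order $p$ for $u'=\Phi(u,u)$. Moreover $E(U_s)\le E(U_0)$ for all $\tau>0$ in each of the following cases, whenever the stages exist.*

1. *Linear IMEX-RK for (1): $\Phi(v,w)=-M(\mathcal Lv+\kappa(v-w)+f(w))$, with $\kappa\ge\ell/2$.*
2. *Convex splitting: $E=E_1-E_2$ with $E_1,E_2$ convex on a Hilbert space, and $\Phi(v,w)=-\nabla E_1(v)+\nabla E_2(w)$.*
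3. *Minimizing movements for an arbitrary energy $E$ on a Hilbert space:*
$$U_i\in\operatorname*{argmin}_v\Big\{E(v)+\frac{\|v-U_{i-1}-\rho_i\|^2}{2\tau h_i}\Big\}.$$

The Euler–Lagrange equation in case 3 is (5) with $\Phi(v,w)=-\nabla E(v)$. Since $U_{i-1}+\rho_i$ is an affine combination of earlier stages, this scheme belongs to the class of [12]. The question left open there therefore has a positive answer at every order.

**Limitations.** The stabilization bound in Theorem B is not optimized: for $p=4$ and $n_j=j$ it is about $3.3\cdot10^5\,\ell$. The error constants depend on $\kappa$. Theorems D and E use very many stages and should be read as existence theorems. Non-gradient dissipative systems, which [1] also covers, are not treated.

## 2. Proof of Theorem A

We treat $f(U_j)-f(u)$ as a perturbation, as in [7, 8]. There the small parameter is $\tau\ell$. Here it is $\ell/\kappa$. This is possible because we resolve the stabilization term exactly, through the $\chi_{ij}$.

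Since $N(v)=(1-\sigma)v-L^{-1}f(v)$, we have

$$N(U_j)-u=(1-\sigma)(U_j-u)-y_j,\qquad y_j:=\sigma u+L^{-1}f(U_j).$$

Induction in (2) gives

$$D_i:=U_i-u=-\sum_{j<i}\chi_{ij}\,y_j.\tag{6}$$

Put $\psi=\sum_j\chi_{sj}$, so that $R=1-\sigma\psi$. Condition $(\star)$ gives

$$|R|\le1,\qquad \psi-\tfrac12\sigma\psi^2\ge c\,\omega.\tag{7}$$

The case $\sigma=0$ follows by continuity, since $\psi$ is a polynomial in $\sigma$. From (7) we get $c\le K$. From $(\star)$ with $\sigma=1$ and $z\to\infty$ we get $c\le1/2$.

Let $\lambda=\ell/\kappa\le c/(5K^2)$ and $D_*=\max_i\|D_i\|_V$. Write $y_j=G+r_j$, where $r_j=L^{-1}(f(U_j)-f(u))$. Since $L\ge\kappa$, we have $\|r_j\|_V\le\lambda D_*$. Since $\omega\le\omega^{1/2}\le1$, (6) gives $D_*\le K\Gamma+K\lambda D_*$. As $K\lambda\le1/5$,

$$D_*\le\tfrac54K\Gamma,\qquad K\lambda D_*\le\tfrac c4\Gamma.\tag{8}$$

For any $D\in V$, the Lipschitz condition gives

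$$E(u+D)-E(u)\le\langle G,D\rangle+\tfrac12\langle\sigma D,D\rangle+\tfrac\ell2\|D\|^2.\tag{9}$$

Insert $D=D_s=-\psi G+e$, where $e=-\sum_j\chi_{sj}r_j$. This yields

$$E(u^+)-E(u)\le-\big\langle(\psi-\tfrac12\sigma\psi^2)G,G\big\rangle+\langle RG,e\rangle+\tfrac12\|e\|_V^2+\tfrac\lambda2D_*^2 .$$

By the definition of $K$, we have $\|e\|_V\le K\lambda D_*$ and $|\langle RG,e\rangle|\le\Gamma K\lambda D_*$. With (7) and (8),

$$E(u^+)-E(u)\le\Big(-c+\frac c4+\frac{c^2}{32}+\frac{5c}{32}\Big)\Gamma^2\le-\frac c2\Gamma^2 .$$

For the converse, take $X=\mathbb R$, $f=0$ and $u=1$. Then $E(u^+)-E(u)=\frac\mu2(R^2-1)$ and $\Gamma^2=\mu\sigma\omega$. Varying $\mu$ and $\tau$ gives $(\star)$ for $0<\sigma<1$, and continuity gives the endpoints. ∎

## 3. Proof of Theorem B

### 3.1 Extrapolation

In the chain with $n$ substeps put $w=z/(n+z)\le\omega$. Its stages satisfy

$$D_i=(1-w)D_{i-1}+w\big(N(U_{i-1})-u\big)=(1-\sigma w)D_{i-1}-wy_{i-1}.$$

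Since $\sum_j\gamma_j=1$, scheme (4) has the form (2). Each stage of this chain has at most $n$ nonzero coefficients $\chi_{ij}$, all lying in $[0,\omega]$. As $\gamma_p\ge1$, it follows that $K\le\sum_j|\gamma_j|n_j$. By Theorem A it remains to prove $(\star)$ with $c=1/8$.

The weights $\gamma_j$ are large and alternate in sign. We show that $R$ is nevertheless an average of a Bessel function against a probability density.

**Step 1: positivity of extrapolation.** Let $h_j=1/n_j$ and $\mathcal T[\varphi]=\sum_j\gamma_j\varphi(h_j)$. This is the value at $0$ of the polynomial interpolating $\varphi$ at $h_1,\dots,h_p$.

Recall that $\varphi$ is *completely monotone* if $(-1)^k\varphi^{(k)}\ge0$ on $(0,\infty)$ for all $k\ge0$. Its divided differences of order $k$ then have sign $(-1)^k$. Newton's and Lagrange's formulas give, respectively,

$$\mathcal T[\varphi]=\sum_{k=0}^{p-1}(-1)^kh_1\cdots h_k\,\varphi[h_1,\dots,h_{k+1}],$$

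$$\mathcal T[\varphi]=(-1)^{p-1}h_1\cdots h_p\,(\varphi/h)[h_1,\dots,h_p].$$

Hence:

- **(a)** if $\varphi$ is completely monotone, then $\mathcal T[\varphi]\ge\varphi(h_1)$;
- **(b)** if $\varphi(h)/h$ is completely monotone, then $\mathcal T[\varphi]\ge0$.

**Step 2: a probability density.** If $\sigma=0$, then $R=1$ and there is nothing to prove. Fix $z>0$ and $0<\sigma\le1$, and define $q(h)>0$ by

$$\frac1{q(h)}=\int_{(1-\sigma)z}^{z}\frac{dx}{1+hx}.$$

The chain with $1/h$ substeps has stability function

$$\Big(\frac{1+(1-\sigma)hz}{1+hz}\Big)^{1/h}=e^{-1/q(h)}.$$

Therefore $R=\mathcal T[e^{-1/q}]$.

The function $1/q$ is a positive mixture of the functions $1/(h+t)$, $t>0$, so it is a Stieltjes function. We use two standard facts [21, Theorem 7.3 and Chapter 3]:

- The reciprocal of a nonzero Stieltjes function is a Bernstein function, that is, a nonnegative function with completely monotone derivative.
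- If $q$ is a Bernstein function, then $q(h)/h$ and $e^{-tq(h)}$, $t\ge0$, are completely monotone.

Products of completely monotone functions are completely monotone. So (b) gives

$$P(t):=\mathcal T[qe^{-tq}]\ge0,\qquad \int_0^\infty P(t)\,dt=\mathcal T[1]=1.$$

Termwise integration of $J_0(2\sqrt t)=\sum_k(-t)^k/(k!)^2$ gives $\int_0^\infty qe^{-tq}J_0(2\sqrt t)\,dt=e^{-1/q}$. Applying $\mathcal T$, we obtain

$$R(z,\sigma)=\int_0^\infty J_0(2\sqrt t)\,P(t)\,dt.\tag{10}$$

**Step 3: the bound.** At the argument $2\sqrt t$, the Bessel functions satisfy $J_0=t^{-1/2}J_1-J_2$ and $J_0^2+2\sum_{k\ge1}J_k^2=1$. By Cauchy–Schwarz, $J_0^2\le\frac12(1+1/t)(1-J_0^2)$. Rearranging,

$$1-J_0(2\sqrt t)^2\ge\frac{2t}{1+3t}\ge\tfrac12\min(1,t)\ge\tfrac12(1-e^{-t}).$$

The function $1/(1+q)=\int_0^\infty e^{-t}e^{-tq}\,dt$ is completely monotone. Jensen's inequality in (10), followed by (a), gives

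$$1-R^2\ge\tfrac12\int_0^\infty(1-e^{-t})P(t)\,dt=\tfrac12\,\mathcal T\Big[\frac1{1+q}\Big]\ge\frac1{2(1+q(h_1))}.$$

Since $h_1\le1$, we have $1/q(h_1)\ge\sigma\omega$. Hence

$$1-R^2\ge\frac{\sigma\omega}{2(1+\sigma\omega)}\ge\frac{\sigma\omega}4 .\qquad∎$$

### 3.2 The Cox–Matthews scheme

Put $b=e^{-z/2}$, $w=1-b$ and $N_j=N(U_j)$. The scheme is

$$U_1=bu+wN_0,\qquad U_2=bu+wN_1,\qquad U_3=bU_1+w(2N_2-N_0),$$

$$u^+=b^2u+\beta_1N_0+\beta_2(N_1+N_2)+\beta_3N_3.$$

Here $\beta_i=z\int_0^1e^{-z(1-x)}p_i(x)\,dx$, with

$$p_1=(1-x)(1-2x),\qquad p_2=2x(1-x),\qquad p_3=x(2x-1).$$

Thus $\beta_1+2\beta_2+\beta_3=1-e^{-z}$, $\beta_1\ge-1/8$, $\beta_2\ge0$ and $\beta_3\le1$. The weight is increasing and $p_3$ changes sign only at $1/2$, so $\beta_3\ge ze^{-z/2}\int_0^1p_3>0$.

Take $u=1$ and $N(v)=av$, with $a=1-\sigma\in[0,1]$. Then $U_1\in[a,1]$ and $U_2\in[a^2,1]$. Since $a(2a^2-1)\ge-1/3$, also $U_3\in[-1/3,1]$. It follows that $R\ge-\frac18-\frac13>-\frac12$, and

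$$1-R=\beta_1(1-a)+\beta_2(2-aU_1-aU_2)+\beta_3(1-aU_3)\ge\sigma(1-e^{-z})\ge\sigma\omega.$$

Therefore $1-R^2\ge\sigma\omega/2$. ∎

## 4. Proof of Theorem C

### 4.1 Boundedness and dissipation

We truncate the potential, as in [15, 16]. We then prove a maximum bound that is independent of the truncation level, of $\kappa$, and of the steps.

Let $B\ge\max(1,\|u^0\|_{L^\infty})$. Let $W_B$ be the $C^2$ function that equals $(x^2-1)^2/4$ on $[-B,B]$ and satisfies $W_B''=3B^2-1$ outside this interval. Then $f_B=W_B'$ is $3B^2$-Lipschitz, and

$$W_B(x)\ge\max(0,\tfrac12x^2-1),\qquad |f_B(x)|\le|x|^3+|x|.$$

Run the scheme with $f_B$ and with $\kappa\ge\max(1,15K^2B^2/c)$. In this subsection, constants do not depend on $B$, $\kappa$, $n$ or the steps.

By Theorem A, the truncated energy stays below $E(u^0)$, and $\Gamma^2\le2E(u^0)/c$ at each step. So the $u^n$ are bounded in $H^1$. By (8), so are all stages. Since $H^1\subset L^6$, every stage $U$ satisfies

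$$\|U\|_{H^1}+\|f_B(U)\|\le C.\tag{11}$$

For $l\ge0$ let $\Pi_l$ project onto the modes with $2^l\le\mu<2^{l+1}$. Since $m=1$ or $m=\mu/\nu$, the function

$$\vartheta(\mu):=\sigma\omega=\Big(\frac1{\tau m\mu}+1+\frac\kappa\mu\Big)^{-1}$$

is increasing and satisfies $\vartheta(2\mu)\le4\vartheta(\mu)$. Put $\vartheta_l=\vartheta(2^l)$.

On the range of $\Pi_l$, $(\star)$ gives $|R|\le1-c\vartheta_l$. There we also have $\omega/(\mu+\kappa)=\vartheta/\mu\le4\vartheta_l2^{-l}$. By (6), $u^+=Ru-\sum_j\chi_{sj}L^{-1}f_B(U_j)$. Hence

$$2^l\|\Pi_lu^+\|\le(1-c\vartheta_l)\,2^l\|\Pi_lu\|+c\vartheta_l\cdot\frac{4K}c\max_j\|\Pi_lf_B(U_j)\|.$$

The right side is a convex combination, whatever the step size. Induction on $n$, followed by (6) for the internal stages, gives

$$2^l\sup_U\|\Pi_lU\|\le C\Big(2^l\|\Pi_lu^0\|+\sup_U\|\Pi_lf_B(U)\|\Big),\tag{12}$$

where the suprema run over all stages of all steps.

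By (11) and $u^0\in D(\mathcal L)$, we get $\|\Pi_lU\|\le C2^{-l}$. Modes with $\mu<1$ are controlled by (11). So the stages are bounded in $D(\mathcal L^{7/8})\subset H^{7/4}\subset L^\infty$. Say $\|U\|_{L^\infty}\le B_0$, where $B_0$ is independent of $B$.

Now choose $B\ge B_0$. The truncation is then never active, so the truncated and untruncated schemes coincide, as do their energies. This proves part 1.

### 4.2 Error estimate

**Lemma 1.** *If a linear scheme satisfies $(\star)$, $f$ is Lipschitz and $M\le C_ML$, then $\|u^+-v^+\|\le(1+C\tau)\|u-v\|$ for all $\tau>0$.*

*Proof.* Let $U_j$ and $\tilde U_j$ be the stages starting from $u$ and $v$. By (2), $d_j=g(U_j)-g(\tilde U_j)$ satisfies $\|d_j\|\le C\|u-v\|$. With $R_1=R(z,1)=1-\sum_ja_{sj}$, we have

$$u^+-v^+=R_1(u-v)+y,\qquad y=\sum_ja_{sj}L^{-1}d_j.$$

Modes with $z=0$ do not move. In any other mode, Cauchy–Schwarz gives $(R_1x+y)^2\le x^2+y^2/(1-R_1^2)$. By $(\star)$,

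$$\frac{y^2}{1-R_1^2}\le\frac{C\omega}{(\mu+\kappa)^2}\sum_jd_j^2\le\frac{C\tau m}{\mu+\kappa}\sum_jd_j^2\le C\tau\sum_jd_j^2 .$$

Sum over the modes. ∎

Assume the hypotheses of part 2. Suppose all stages are bounded in $H^r$ for some $r>3/2$. Then so are the $f(U)$, because $H^r$ is an algebra. By (12), $\|\Pi_lU\|\le C2^{-l(r+2)/2}$, so the stages are bounded in $H^{r+1}$. Hence they are bounded in every $H^r$.

The exact solution is smooth on $[0,T]\times\mathbb T^d$, by standard parabolic regularity. By (2), the stages of a step started from an exact value are also bounded in every $H^r$. For $r>3/2$, $f$ is Lipschitz on bounded subsets of $H^r$. The proof of Lemma 1 works mode by mode, so its conclusion holds in $H^r$ for the pair $u^n$, $u(t_n)$.

It remains to bound the local error. The operator $\partial_\tau^ka_{ij}(\tau A)=A^ka_{ij}^{(k)}(\tau A)$ maps $H^{r+4k}$ to $H^r$, uniformly in $\tau$. So for $v=u(t)$, the map $\tau\mapsto v^+$ is smooth into each $H^r$, with derivatives bounded uniformly for $t,\tau\in[0,T]$.

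Consider the Taylor coefficients at $\tau=0$, up to order $p$, of $v^+$ and of the exact flow. Each is a finite expression built from $v$ by sums, products and the multipliers $A$ and $L^{-1}$.

If $v$ is a trigonometric polynomial, these expressions equal those for a Fourier–Galerkin system with sufficiently many modes. The numerical and exact coefficients then agree, by classical order $p$. By density they agree for all smooth $v$.

Taylor's theorem now gives a local error of at most $C\tau^{p+1}$ in $H^r$. Therefore

$$\|u^{n+1}-u(t_{n+1})\|_{H^r}\le(1+C\tau_n)\|u^n-u(t_n)\|_{H^r}+C\tau_n^{p+1},$$

and the discrete Gronwall inequality completes the proof. ∎

## 5. Proof of Theorem D

We construct high-order schemes that are small perturbations of a sequence of first-order steps. Writing energy estimates in terms of stage increments follows [4, 6, 11]. Raising the order by interpolation and deferred correction is also standard [8, 22]. The new point is to compute the correction on a short initial interval and spread it over the rest of the step.

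### 5.1 Small corrections preserve dissipation

Let $0=x_0<\dots<x_s=1$ and $N_j=N(U_j)$. Consider schemes

$$U_i=e^{-x_iz}u+z\int_0^{x_i}e^{-(x_i-x)z}N^{(i)}(x)\,dx,\qquad N^{(i)}(x)=\sum_{j<i}\alpha_{ij}(x)N_j,\tag{13}$$

where the $\alpha_{ij}$ are piecewise polynomials with $\sum_j\alpha_{ij}=1$.

These schemes have the form (2). Expanding $\alpha_{ij}$ in truncated powers shows that $a_{ij}(z)/z$ is a linear combination of the usual functions $\varphi_k(-xz)$, with $k\ge1$ and $0<x\le1$. So they are explicit ETDRK schemes. Compositions of such schemes again have the form (13).

Put $\delta_i=U_i-U_{i-1}$ and $w_i=1-e^{-(x_i-x_{i-1})z}$. Define the corrections $\rho_i$ by

$$\delta_i=w_i(N_{i-1}-U_{i-1})+\rho_i .$$

Note that $\rho_1=0$. Call the scheme **$\varepsilon$-small** if, for every $z>0$ and arbitrary real inputs $u,N_0,\dots,N_{s-1}$,

$$\sum_i\rho_i^2/w_i\le\varepsilon^2\sum_i\delta_i^2/w_i.\tag{14}$$

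For such a scheme, Cauchy–Schwarz gives, in each mode with $z>0$,

$$\sum_i(U_{i-1}-N_{i-1})\delta_i=-\sum_i\frac{(\delta_i-\rho_i)\delta_i}{w_i}\le-(1-\varepsilon)\sum_i\frac{\delta_i^2}{w_i}.\tag{15}$$

Modes with $z=0$ do not move.

Apply (9) at $U_{i-1}$ with $D=\delta_i$. If $\varepsilon<1/2$ and $\kappa\ge\ell/(2-2\varepsilon)$, its last two terms are together at most $(1-\varepsilon)\|\delta_i\|_V^2$. Summing over $i$ and using (15) and $w_i\le1$ gives $E(u^+)\le E(u)$.

If $f=0$, those terms are at most $\frac12\|\delta_i\|_V^2$. Since $\delta_1=-w_1G$ and $w_1\ge x_1\omega$, we obtain $E(u^+)\le E(u)-(\frac12-\varepsilon)x_1\Gamma^2$. So $(\star)$ holds, by the converse in Theorem A.

The quadratic form of the matrix in [6, Theorem 2.1] is $z\sum_i\big((\delta_i-\rho_i)\delta_i/w_i-\delta_i^2/2\big)$. By (15) it is positive definite.

Thus every $\varepsilon$-small scheme with $\varepsilon<1/2$ satisfies part 1.

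### 5.2 Construction

We construct, for every $k\ge1$ and every $\varepsilon>0$, an $\varepsilon$-small scheme of *level* $k$. Level one is the exponential Euler method, with $s=1$ and $\rho_1=0$.

Let $\Psi$ be an $(\varepsilon/2)$-small scheme of level $k$. Take $0<\theta\le1/2$ and an integer $Q$ with $h:=(1-\theta)/Q\le\theta$. One step of level $k+1$ consists of two blocks.

**Block I.** Take $k+1$ steps of $\Psi$, each of length $\theta\tau/(k+1)$. Let $Y_0,\dots,Y_k$ be their starting values, and let $U_{s'}$ be the final value. Let $\pi$ be the polynomial of degree at most $k$ with $\pi(j\theta/(k+1))=N(Y_j)$ for $0\le j\le k$. Put

$$Z=e^{-\theta z}u+z\int_0^\theta e^{-(\theta-x)z}\pi(x)\,dx-U_{s'}.$$

**Block II.** For $i=s'+l$ with $1\le l\le Q$, put $x_i=\theta+lh$ and

$$\rho_i=z\int_{x_{i-1}}^{x_i}e^{-(x_i-x)z}\big(\pi(x)-\pi(x_{i-1})\big)\,dx+\frac1Qe^{-lhz}Z.\tag{16}$$

The result has the form (13). For $i=s'+l$,

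$$N^{(i)}(x)=\begin{cases}(1-l/Q)\,N^{(s')}(x)+(l/Q)\,\pi(x),&0<x<\theta,\\ N_{j-1}+\pi(x)-\pi(x_{j-1}),&x_{j-1}<x<x_j,\quad s'<j\le i.\end{cases}\tag{17}$$

### 5.3 Verification of (14)

Fix $z>0$ and real inputs. Put $\mathcal D=\sum_{i\le s'}\delta_i^2/w_i$ and $\zeta=\min(1,\theta z)$. Below, $C$ depends only on $\Psi$ and $\varepsilon$, while $C_\theta$ may also depend on $\theta$.

Block I contributes at most $\varepsilon^2\mathcal D/4$ to the left side of (14). In this block $\zeta/C\le w_i\le\zeta$, so $|\delta_i|+|\rho_i|\le C(\zeta\mathcal D)^{1/2}$. From

$$N_{i-1}-u=(\delta_i-\rho_i)/w_i+U_{i-1}-u$$

we get $|N_j-u|\le C(\mathcal D/\zeta)^{1/2}$ for all $j<s'$. The data defining $\pi$ are among these values. Hence

$$|\pi-u|\le C(\mathcal D/\zeta)^{1/2}\ \text{ on }[0,\theta],\qquad |\pi'|\le C_\theta(\mathcal D/\zeta)^{1/2}\ \text{ on }[0,1].$$

Since $Z=z\int_0^\theta e^{-(\theta-x)z}(\pi-u)\,dx-(U_{s'}-u)$, it follows that

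$$Z^2\le C\zeta\mathcal D\le C\theta z\,\mathcal D.$$

In Block II all weights equal $w=1-e^{-hz}\le\zeta$. Write (16) as $\rho_i'+\rho_i''$. Then $|\rho_i'|\le wh\max|\pi'|$, so

$$\sum_{i>s'}\frac{(\rho_i')^2}w\le C_\theta\,Qh^2\,\frac w\zeta\,\mathcal D\le C_\theta h\,\mathcal D.$$

For the second term, using $Qh\ge1/2$,

$$\sum_{i>s'}\frac{(\rho_i'')^2}w\le\frac{Z^2}{Q(e^{hz}-1)}\le\frac{Z^2}{Qhz}\le C\theta\,\mathcal D.$$

So the left side of (14) is at most $(\varepsilon^2/4+C\theta+C_\theta h)\mathcal D$, uniformly in $z$. Choose $\theta$ small, and then $Q$ large. This proves (14).

### 5.4 Accuracy

The assumption $M\le C_ML$ gives $M^2\le C_MA$, and hence $\|Me^{-tA}\|\le Ct^{-1/2}$. Formula (13) is Duhamel's formula with $g(u(x\tau))$ replaced by $LN^{(i)}(x)$. So an error of size $\eta$ in this forcing causes an error of at most $C\tau^{1/2}\eta$ in the stage.

We claim that a level-$k$ step started from an exact value has error $O(\tau^{e_k})$, where

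$$e_k=\min(p+1,\ 1+k/2).$$

For $k=1$ the forcing error is $O(\tau)$, which gives the claim. Assume it for $k$.

The map $\Psi$ is Lipschitz uniformly in $\tau$, so $Y_0,\dots,Y_k$ and $U_{s'}$ have errors $O(\tau^{e_k})$. Interpolation reproduces the Taylor polynomial of $g(u(\cdot))$ of degree $\min(k,p)$. Therefore

$$\sup_{0\le x\le1}\|L\pi(x)-g(u(x\tau))\|=O(\tau^{e_k}).\tag{18}$$

It follows that $U_{s'}+Z-u(\theta\tau)=O(\tau^{e_k+1/2})$, and hence $Z=O(\tau^{e_k})$. For $i=s'+l$, (17) gives

$$\begin{aligned}U_i-u(x_i\tau)={}&e^{-lhz}\Big[U_{s'}+Z-u(\theta\tau)-(1-l/Q)Z\Big]\\&+\tau\int_\theta^{x_i}Me^{-(x_i-x)z}\Big[LN^{(i)}(x)-g(u(x\tau))\Big]dx .\end{aligned}$$

On $(x_{j-1},x_j)$, (17) and (18) bound the last bracket by $C\tau^{e_k}+C\|U_{j-1}-u(x_{j-1}\tau)\|$. By induction on $l$, all errors in Block II are $O(\tau^{e_k})$.

At $l=Q$ the term $(1-l/Q)Z$ vanishes, so the final error is $O(\tau^{e_k+1/2})$. This proves the claim.

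Level $k=2p$ therefore has local error $O(\tau^{p+1})$. Lemma 1 and the discrete Gronwall inequality give part 2. ∎

By Theorem C, these schemes also apply to the untruncated equations with Neumann conditions. The error bound carries over for a bounded exact solution with the stated time regularity: truncate $f$ outside the range of both the exact and the numerical solution.

## 6. Proof of Theorem E

**Lemma 2.** *For every $p\ge1$ and $\varepsilon>0$ there is a method (5) that has classical order $p$ for all smooth $\Phi$ and satisfies, for all real $\delta_1,\dots,\delta_s$,*

$$\sum_i\rho_i^2/h_i\le\varepsilon^2\sum_i\delta_i^2/h_i.\tag{19}$$

*Proof.* For $p=1$ take $s=1$. Suppose $\Psi$ has order $p$ and satisfies (19) with $\varepsilon/2$. We construct a method of order $p+1$.

By the implicit function theorem, a step of $\Psi$ of small length $k$ from $v$ depends smoothly on $(k,v)$. Its error is $k^{p+1}e(v)+O(k^{p+2})$, with $e$ smooth. Hence a fixed number of consecutive steps of lengths $k_1\tau,k_2\tau,\dots$, starting from $u$, has error

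$$\tau^{p+1}e(u)\sum_jk_j^{p+1}+O(\tau^{p+2}).\tag{20}$$

**Block I: measure the error.** Let $\eta>0$ satisfy $\theta:=(p+2)\eta\le1/2$. Take two steps of $\Psi$ of length $\eta\tau/2$, and then $p+1$ steps of length $\eta\tau$. Let $Y_j$ be the value at time $j\eta\tau$.

By (20), the error of $Y_j$ for $j\ge1$ is $(j-1+2^{-p})(\eta\tau)^{p+1}e(u)+O(\tau^{p+2})$. The error of $Y_0$ is zero. A difference of order $p+2$ annihilates affine functions of $j$, and is $O(\tau^{p+2})$ on the exact solution. Thus

$$S:=\sum_{j=0}^{p+2}(-1)^j\binom{p+2}jY_j=(1-2^{-p})(\eta\tau)^{p+1}e(u)+O(\tau^{p+2}).$$

**Block II: cancel it.** Choose an integer $Q$ with $Q^{-p}\le\eta^{p+1}$, and take $Q$ steps of $\Psi$ of length $(1-\theta)\tau/Q$. Without correction, the total error would be $\Lambda(\eta\tau)^{p+1}e(u)+O(\tau^{p+2})$, where

$$\Lambda=p+1+2^{-p}+(1-\theta)^{p+1}Q^{-p}\eta^{-p-1}\le p+3.$$

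Put $Z=-\Lambda S/(1-2^{-p})$. Let $h_i$ now denote the weights of the composed method. Add $h_iZ/(1-\theta)$ to $\rho_i$ at every stage of Block II.

This replaces $\Phi$ in Block II by $\Phi+\xi$, where $\xi=Z/((1-\theta)\tau)=O(\tau^p)$ is a constant vector. The output of Block II is smooth in $\xi$. By consistency, its derivative in $\xi$ is $(1-\theta)\tau I+O(\tau^2)$. So the output moves by $Z+O(\tau^{p+2})$, which cancels the leading error. The new method has order $p+1$.

**Size of the correction.** The vector $S$ is a linear combination of the increments $\delta_i$ of Block I, with coefficients at most $2^{p+1}$ in absolute value. So the new method has the form (5), with coefficients independent of $\Phi$.

Put $C_p=(p+3)2^{p+2}$. For real increments, Cauchy–Schwarz gives

$$Z^2\le C_p^2\Big(\sum_{\text{Block I}}|\delta_i|\Big)^2\le C_p^2\,\theta\sum_i\frac{\delta_i^2}{h_i}.$$

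The added corrections therefore satisfy

$$\sum_{\text{Block II}}\frac1{h_i}\Big(\frac{h_iZ}{1-\theta}\Big)^2=\frac{Z^2}{1-\theta}\le2C_p^2\,\theta\sum_i\frac{\delta_i^2}{h_i}.$$

Choose $\eta$ so that $2C_p^2\theta\le\varepsilon^2/4$. The corrections inherited from the copies of $\Psi$ satisfy (19) with $\varepsilon/2$, because (19) is unchanged when all weights are rescaled. The triangle inequality gives (19) for the new method. ∎

To prove Theorem E, take $\varepsilon=1/4$. By summing over coordinates, (19) extends to increments in any Hilbert space. Cauchy–Schwarz then gives

$$\sum_i\frac{(\rho_i,\delta_i)}{h_i}\le\frac14\sum_i\frac{\|\delta_i\|^2}{h_i}.\tag{21}$$

**Case 1.** Put $y_i=\mathcal LU_i+\kappa\delta_i+f(U_{i-1})$. Since $\kappa\ge\ell/2$, we have $E(U_i)-E(U_{i-1})\le(y_i,\delta_i)$, understood as a duality pairing on $V$. In a mode with $m>0$, (5) gives $y_i=-(\delta_i-\rho_i)/(\tau mh_i)$. So $\sum_iy_i\delta_i\le0$ in that mode, by (21). Modes with $m=0$ do not move. Sum over the modes.

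**Case 2.** Convexity gives

$$E(U_i)-E(U_{i-1})\le-\big(\Phi(U_i,U_{i-1}),\delta_i\big)=\frac{(\rho_i,\delta_i)-\|\delta_i\|^2}{\tau h_i}.$$

The sum over $i$ is nonpositive by (21).

**Case 3.** Comparing the minimizer $U_i$ with $v=U_{i-1}$ gives

$$E(U_i)-E(U_{i-1})\le\frac{\|\rho_i\|^2-\|\delta_i-\rho_i\|^2}{2\tau h_i}=\frac{2(\rho_i,\delta_i)-\|\delta_i\|^2}{2\tau h_i}.$$

Again the sum is nonpositive by (21). ∎
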